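\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\bf\Large The maximal number of stability regions of linear feedback systems with real and complex gains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\textbf{Abstract:} The largest possible number of connected components of the set of stabilizing gains is investigated, for linear systems whose characteristic polynomial has degree $n$ and is affine in the gains. For PID controllers with a fixed proportional gain, this number is shown to be exactly $\binom{\lceil n/2\rceil}{2}$. Its order of growth is $n^2$ for PI controllers, $n^3$ for PID controllers and $n^m$ for $m$ arbitrary real gains. For one complex gain, no bound linear in $n$ exists.

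\section{Introduction}

Most feedback loops used in practice are tuned through a few gains, and the gains which stabilize a given plant may form a disconnected set. This limits the design methods that can be used: a local search through stabilizing gains cannot leave its initial component, and no homeomorphic change of variables can make the set convex.

The classical tool for describing this set is Neimark's $D$-decomposition \cite{Neimark}, surveyed in \cite{GPT}. The parameter space is cut along the gains which produce an imaginary characteristic root, and the number of unstable roots is constant in each resulting cell. The cells without unstable roots are the stability regions. For a polynomial of degree $n$ with one real gain there are at most $\lceil n/2\rceil$ of them \cite{Bu,GP06}. For two real gains or one complex gain, Gryazina and Polyak \cite{Gryazina,GP06} bounded the number of all cells by $O(n^2)$, leaving open how many can be stable. The examples known to us, such as those of Nikolaev \cite{Nikolaev}, have a number of stability regions linear in $n$. Exponentially many regions have been found in decentralized control \cite{Feng}, but with a number of gains which grows with $n$.

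The same question arises for the standard controllers. When the proportional gain is fixed, the stabilizing PID gains form a union of convex polygons \cite{Ackermann,Datta}, which can be computed from the so-called singular frequencies \cite{Bajcinca}. Families with polyhedral stability regions in higher dimensions have been studied in \cite{GP07}. However, as recorded in \cite[Section 2]{Violet} following Henrion and \v{S}ebek \cite{Henrion}, the possible number of stability regions has remained unknown even for PI and PID control.

Complex gains appear in networks of identical systems, as eigenvalues of the interconnection matrix \cite{Fax}. In this case, the stability regions are the holes in the image of a half-plane under a rational map of degree at most $n$. A linear bound might be expected, since Lee and Makarov \cite{Lee} proved that a bounded quadrature domain of order $n\geq3$ has connectivity at most $2n-4$.

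In this work, we determine the order of growth of the maximal number of stability regions for every fixed number of real gains, as well as for PI and PID controllers. For a class of families which includes PID control with a fixed proportional gain, we find the exact maximum in every degree. We also show that the expected linear bound for one complex gain is false.

Section 2 collects the definitions and the classical facts which are needed. In section 3, we first state the three main theorems, then prove the exact formula and illustrate it by an example, and finally prove the growth estimates. Section 4 lists the questions which remain open, and two auxiliary estimates are given in the Appendix.

\section{Preliminaries}

A polynomial is called \emph{stable} if all its roots satisfy $\Re(s)<0$, and \emph{strictly unstable} if one of them satisfies $\Re(s)>0$. For monic polynomials of a given degree, both properties are open. We consider the family
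\begin{equation}\label{family}
p_k(s)=a(s)+k_1b_1(s)+\dots+k_mb_m(s),\qquad k\in\mathbb{R}^m,
\end{equation}
where $a$ is a real monic polynomial of degree $n$ and the $b_j$ are real polynomials of smaller degree. These are the characteristic polynomials of single-input plants of order $n$ with $m$ outputs under static output feedback.

\begin{definition}
The \emph{stability regions} of a family $p_k$ are the connected components of the set of gains $k$ for which $p_k$ is stable.
\end{definition}

The first two facts below are classical \cite{Gantmacher}, the second being Orlando's formula for the Hurwitz determinant of order $n-1$. The third is a case of Warren's theorem \cite[Theorem 2]{Warren}.

\begin{prop}\label{prop.classical}$ $
\begin{enumerate}
\item A real monic stable polynomial $p$ has positive coefficients, and $\frac{d}{d\omega}\arg p(i\omega)>0$ for all $\omega\in\mathbb{R}$.
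\item If $s_1,\dots,s_n$ are the roots of \eqref{family}, then $\Delta(k)=p_k(0)\prod_{j<l}(s_j+s_l)$ is a real polynomial in $k$ of degree at most $n$.
\item The complement in $\mathbb{R}^m$ of the zero set of a real polynomial of degree at most $n$ has at most $6(2n)^m$ connected components.
\end{enumerate}
\end{prop}

The polynomial $\Delta$ vanishes when $p_k$ has an imaginary root, and does not vanish when $p_k$ is stable. Hence, each stability region is a component of $\{\Delta\neq0\}$.

We write $A^{(t)}$ for the $t$-fold iterate of a function $A$. The Ackermann hierarchy and the inverse Ackermann function are defined by
$$A_1(t)=2t,\qquad A_{j+1}(t)=A_j^{(t)}(1),\qquad \alpha(n)=\min\{j\geq1: A_j(j)\geq n\}.$$
The function $\alpha$ tends to infinity, although extremely slowly.

\section{Main results}

Denoting $K_k(v)=k_1+k_2v+\dots+k_mv^{m-1}$, we consider, besides \eqref{family}, the families
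\begin{align}
p_k(s)&=a(s)+b(s)K_k(s^2), && \deg b\leq n-2m+1, && k\in\mathbb{R}^m,\label{fam.even}\\
p_k(s)&=a(s)+b(s)K_k(s), && \deg b\leq n-m, && k\in\mathbb{R}^m,\label{fam.pol}\\
p_k(s)&=a(s)+k\,b(s), && \deg b\leq n-1, && k\in\mathbb{C}.\label{fam.complex}
\end{align}
In all cases $a$ and $b$ are real and $a$ is monic of degree $n$. The largest numbers of stability regions of the families \eqref{family}--\eqref{fam.complex} are denoted by $N(n,m)$, $N_{\rm ev}(n,m)$, $N_{\rm pol}(n,m)$ and $N_{\mathbb{C}}(n)$, respectively.

\begin{rem}\label{rem.pid}
A plant $b/a_0$ of order $n-1$ under PID control has the characteristic polynomial
$$s\,a_0(s)+b(s)(k_I+k_Ps+k_Ds^2).$$
We assume that the open loop is strictly proper. Then PI and PID control give \eqref{fam.pol} with $m=2$ and $m=3$, and PID control with fixed $k_P$ gives \eqref{fam.even} with $m=2$. Conversely, any such family with $b(0)\neq0$ comes from a plant, since a translation of $k_1$ makes $a(0)=0$. Our lower bounds for \eqref{fam.even} and \eqref{fam.pol} are attained with $b(0)\neq0$.
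\end{rem}

\subsection{Bounds for the number of stability regions}

The three theorems are stated here and proved in sections \ref{sec:even} and \ref{sec:proofs}.

\begin{theorem}[Exact count for even controllers]\label{thm.even}
For all $m\geq1$ and $n\geq 2m-1$,
$$N_{\rm ev}(n,m)=\binom{\lceil n/2\rceil}{m}.$$
In particular, the largest number of stabilizing polygons of a PID controller with fixed proportional gain is $\binom{\lceil n/2\rceil}{2}$.
\end{theorem}

\begin{theorem}[Order of growth for real gains]\label{thm.real}$ $
\begin{itemize}
\item[i.] For $n\geq 2m-1$, one has $\displaystyle\binom{\lceil n/2\rceil}{m}\leq N(n,m)\leq 6(2n)^m$.
\item[ii.] For $n\geq3$, one has $\displaystyle\frac{n(n-2)}{8}\leq N(n,2)\leq \frac{n^2}{4}+n$.
\item[iii.] For $n\geq5m$, one has $\displaystyle\left\lfloor\frac{n-5m+1}{2m}\right\rfloor^m\leq N_{\rm pol}(n,m)\leq N(n,m)$.
\end{itemize}
Consequently, for fixed $m$, both $N(n,m)$ and $N_{\rm pol}(n,m)$ have order $n^m$. The order is $n^2$ for PI control and $n^3$ for PID control.
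\end{theorem}

\begin{theorem}[Superlinear growth for one complex gain]\label{thm.complex}
For all sufficiently large $n$,
$$N_{\mathbb{C}}(n)\geq \frac{n\,\alpha(n)}{70}.$$
In particular, $N_{\mathbb{C}}(n)/n\to\infty$ as $n\to\infty$.
\end{theorem}

\begin{rem}
Upper bounds such as the one in Theorem \ref{thm.real} (i) are known applications of real algebraic geometry, see \cite[Section 2]{Violet}. The new information in (i) is that their order of growth in $n$ is attained by the stable cells alone.
\end{rem}

\begin{rem}
The strictly unstable gains of \eqref{fam.complex} form the image of the right half-plane under $-a/b$, and the regions constructed below are separated from each other by such gains. After M\"obius transformations in both variables, we obtain a rational map of degree at most $n$ which sends the unit disc onto a bounded domain of connectivity at least $n\alpha(n)/70$. Counted with its covering multiplicity, this domain satisfies a quadrature identity of order at most $n$. Thus the bound of Lee and Makarov \cite[Theorem A2]{Lee} has no linear analogue when overlapping sheets are allowed.
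\end{rem}

\subsection{Stability regions bounded by hyperplanes}\label{sec:even}

A sequence of integers $1\leq j_1<\dots<j_m\leq n-m+1$ will be called \emph{alternating} if $j_l\equiv l \pmod 2$ for all $l$. The substitution $j_l=2e_l-l$ identifies these sequences with the sequences $1\leq e_1<\dots<e_m\leq\lceil n/2\rceil$, so there are $\binom{\lceil n/2\rceil}{m}$ of them. Theorem \ref{thm.even} therefore follows from the next two lemmas.

To the family \eqref{fam.even} we associate the real polynomial $R$, of degree at most $n-m$, defined by
\begin{equation}\label{eq.R}
\Im\big[a(i\omega)b(-i\omega)\big]=\omega R(\omega^2).
\end{equation}
The zeros of \eqref{eq.R} are the singular frequencies of \cite{Ackermann,Bajcinca,Datta}. The first two steps below recall the known description of the boundaries and of their stable sides.

\begin{lemma}\label{lem.upper}
The stability regions of \eqref{fam.even} are at most as many as the alternating sequences.
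\end{lemma}

\begin{proof}
We may assume that $b\neq0$ and that some $p_k$ is stable. Then $a$ and $b$ have no common imaginary root. Moreover, $R\not\equiv0$. Indeed, otherwise $p_k(s)b(-s)=p_k(-s)b(s)$, and a stable $p_k(s)$, being coprime to $p_k(-s)$, would divide $b$.

\emph{Step 1. The boundary hyperplanes.}
Let $u_1\leq\dots\leq u_J$ be the nonnegative zeros of $uR(u)$, repeated according to multiplicity, so that $J\leq n-m+1$. Put $\omega_j=\sqrt{u_j}$. For the indices with $b(i\omega_j)\neq0$, we define the real affine functions
\begin{equation}\label{eq.ell}
\ell_j(k)=\frac{p_k(i\omega_j)}{b(i\omega_j)}=K_k(-u_j)+\frac{a(i\omega_j)}{b(i\omega_j)}.
\end{equation}
If $p_k(i\omega)=0$, then $b(i\omega)\neq0$ and $a(i\omega)/b(i\omega)$ is real. Hence $p_k$ has an imaginary root if and only if some $\ell_j(k)$ vanishes, and each stability region is a cell of the arrangement of the hyperplanes $\{\ell_j=0\}$.

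\emph{Step 2. The stable sides.}
There is a sign $\sigma$ such that $(uR)'(u_j)$ has the sign $\sigma_j=\sigma(-1)^j$ at every simple zero $u_j$. We define $\sigma_j$ by this formula for all $j$. Let $u_j$ be simple, and let the closure of a stability region $C$ meet $\{\ell_j=0\}$. We claim that $\sigma_j\ell_j>0$ on $C$.

The imaginary part of $p_k(i\omega)/b(i\omega)$ equals $\omega R(\omega^2)/|b(i\omega)|^2$. Its derivative $\kappa_j$ at $\omega_j$ is independent of $k$ and has the sign $\sigma_j$, also when $\omega_j=0$. For $k\in C$, Proposition \ref{prop.classical} gives
$$\frac{\kappa_j}{\ell_j(k)}=\frac{d}{d\omega}\arg\frac{p_k(i\omega)}{b(i\omega)}\bigg|_{\omega_j}>-\frac{d}{d\omega}\arg b(i\omega)\bigg|_{\omega_j}.$$
The right-hand side is a constant, while $|\ell_j|$ takes arbitrarily small values on $C$. This proves the claim.

A multiple zero occurs with indices of both parities, so both sides of its hyperplane have the form $\sigma_j\ell_j>0$. Therefore, every stability region can be written as
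$$C=\{k:\ \sigma_j\ell_j(k)>0\text{ for all }j\in\mathcal{J}_C\}$$
for some set of indices $\mathcal{J}_C$.

\emph{Step 3. Each region determines its own vertex.}
Fix $\eta>0$ so small that all the polyhedra $C_\eta=\{k:\sigma_j\ell_j(k)\geq\eta,\ j\in\mathcal{J}_C\}\subset C$ are nonempty, and fix $\rho>0$ with $b(\rho)\neq0$. The affine function $k\mapsto p_k(\rho)$ is positive on $C_\eta$, so it attains its minimum there at some $k^*$. By linear programming duality and Carath\'eodory's theorem, there are linearly independent constraints $j_1<\dots<j_q$, active at $k^*$, and numbers $\lambda_l>0$ such that
$$b(\rho)K(\rho^2)=\sum_{l=1}^{q}\lambda_l\,\sigma_{j_l}K(-u_{j_l})\qquad\text{whenever }\deg K<m.$$
Evaluations of such polynomials at $m$ or fewer distinct points are linearly independent, and hence $q=m$. The identity is then Lagrange's interpolation formula multiplied by $b(\rho)$. As $\rho^2>-u_{j_1}>\dots>-u_{j_m}$, the $l$-th Lagrange coefficient has the sign $(-1)^{l-1}$, which yields
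$$\sigma(-1)^{j_l}=(-1)^{l-1}\operatorname{sign}b(\rho).$$
Thus the parity of $j_l-l$ is the same for all $l$ and all regions $C$. Either all the sequences $(j_l)$ are alternating, or all the sequences $(j_l-1)$ are. Finally, $k^*$ is the only solution of the equations $\sigma_{j_l}\ell_{j_l}(k)=\eta$, so different regions give different sequences.
\end{proof}

\begin{lemma}\label{lem.lower}
There exists a family \eqref{fam.even}, with $b(0)\neq0$, which has a separate stability region for each alternating sequence.
\end{lemma}

\begin{proof}
For $n=2m-1$, we take $a=(1+s)^n$ and $b=1$. For even $n$, we multiply a family of degree $n-1$ by $1+s$. Let therefore $n=2m+1+r$, where $r\geq0$ is even.

\emph{Step 1. Construction.}
Put $J=n-m$, $u_0=J+1$, $c(s)=(1+s)^r$ and $Q(u)=-\prod_{j=1}^{J}(u-j)$. Since $r<J$, there are a number $\beta$ and a monic polynomial $I$ of degree $J-1$ such that
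\begin{equation}\label{eq.Q}
Q(u)=(u_0-u)I(u)-\beta(1+u)^r.
\end{equation}
Consider the linear map which sends a real polynomial $P$ of degree at most $n$ to the odd part of $P(s)c(-s)$. Its kernel consists of the products of $c$ with even polynomials, and has dimension $m+1$. Its rank is thus $J$, so it is onto the odd polynomials of degree at most $n+r=2J-1$. We may therefore choose $P$ with
$$\Im\big[P(i\omega)c(-i\omega)\big]=\omega I(\omega^2).$$
Comparing leading terms, the coefficient of $s^n$ in $P$ is $(-1)^{J-1}=(-1)^m$. For small $\varepsilon>0$, we define
$$a(s)=c(s)+\varepsilon P(s),\qquad b(s)=c(s)(s^2+\varepsilon\beta s+u_0).$$
After division of both by $(-1)^m\varepsilon$, this is a family of the form \eqref{fam.even}.

\emph{Step 2. A stabilizing gain for each alternating sequence.}
Given $(j_l)$, put $t_l=j_l-\frac12\in(0,u_0)$ and
$$E(u)=\prod_{l=1}^m\frac{u-t_l}{u_0-t_l}.$$
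As $E(u_0)=1$, there is a gain $k$ with $E(u)=1+(u_0-u)K_k(-u)$. For this gain,
$$p_k(s)=c(s)E(-s^2)+\varepsilon\big[P(s)+\beta s\,c(s)K_k(s^2)\big].$$
As $\varepsilon\to0$, there are $r$ roots which tend to $-1$ and $2m$ roots which tend to $\pm i\sqrt{t_l}$. The remaining root tends to $-\infty$, since the coefficient of $s^n$ is $(-1)^m\varepsilon$, while that of $s^{n-1}$ has a nonzero limit of sign $(-1)^m$. For the simple root issued from $i\sqrt{t_l}$, implicit differentiation, the equality $K_k(-t_l)=-1/(u_0-t_l)$ and \eqref{eq.Q} give
$$\frac{d\,\Re(s)}{d\varepsilon}\bigg|_{\varepsilon=0}=\frac{1}{2E'(t_l)}\left[\frac{I(t_l)}{(1+t_l)^r}-\frac{\beta}{u_0-t_l}\right]=\frac{Q(t_l)}{2(1+t_l)^r(u_0-t_l)E'(t_l)}.$$
The signs of $Q(t_l)$ and $E'(t_l)$ are $-(-1)^{J+1-j_l}$ and $(-1)^{m-l}$. As $J+1+m=n+1$ and $j_l+l$ are even, the derivative is negative. Hence $p_k$ is stable for small $\varepsilon>0$.

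\emph{Step 3. These gains lie in different regions.}
By \eqref{eq.R} and \eqref{eq.Q}, $R/\varepsilon=Q+O(\varepsilon)$, so $R$ has a real zero tending to each $j\in\{1,\dots,J\}$. The corresponding affine function \eqref{eq.ell} has a constant sign on each stability region. At the gain from Step 2, it tends to $E(j)/(u_0-j)$. The signs of $E(1),\dots,E(J)$, together with $(-1)^mE(0)>0$ and $E(J+1)>0$, determine the sequence $(j_l)$, which completes the proof.
\end{proof}

\begin{ex}
For $n=5$ and $m=2$, the construction gives $\beta=6$ and $P=s^5+2s^3+3s$. Here $\varepsilon=1$ is admissible:
$$p_k(s)=s^5+2s^3+3s+1+(s^2+6s+4)(k_1+k_2s^2).$$
We find $R(u)=-(u-1)(u-2)(u-3)$, so the boundaries are the four lines
$$k_1-jk_2+\frac{1}{4-j}=0,\qquad j=0,1,2,3.$$
At the gains $(-\frac{8}{35},\frac{4}{35})$, $(0,\frac47)$ and $(\frac83,\frac43)$, the zeros of the even and odd parts of $p_k$ interlace on the imaginary axis, and $p_k$ is stable by the Hermite--Biehler theorem. The left-hand sides above have the signs $(+,-,+,+)$, $(+,-,-,-)$ and $(+,+,+,-)$ at these gains. Hence there are three stability regions, the maximum allowed by Theorem \ref{thm.even}. With $k_I=k_1+\frac14$, $k_P=0$ and $k_D=k_2$, they are the stabilizing polygons of a PID controller for the plant
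$$\frac{s^2+6s+4}{s^4+2s^2-\frac14s+\frac32}.$$
\end{ex}

\subsection{Proofs of the growth estimates}\label{sec:proofs}

In this section, a \emph{pencil} is a family $A+\kappa B$, $\kappa\in\mathbb{C}$, of complex polynomials with $A$ monic and $\deg B<\deg A$. The first lemma produces a pencil whose stability boundary follows a given graph.

\begin{lemma}\label{lem.block}
Let $\psi=C/D$, where $D$ is monic of degree $\nu$ with all its roots in $\Im(z)>0$, and $\deg C\leq\nu$. Let $X\subset\mathbb{R}^2$ be compact and $\mu>0$. For each sufficiently small $\varepsilon>0$, there is a pencil of degree $\nu+1$ which, at $\kappa=x+i\varepsilon y$ with $(x,y)\in X$, is stable if $y\geq\Im\psi(x)+\mu$ and strictly unstable if $y\leq\Im\psi(x)-\mu$.
\end{lemma}

\begin{proof}
Take $i^{\nu+1}[(z-\kappa)D(z)+\varepsilon C(z)]$ with $s=iz$, so that $\Re(s)=-\Im(z)$. As $\varepsilon\to0$, uniformly on $X$, there are $\nu$ roots $z$ which tend to the roots of $D$, and the last one tends to $x$. It satisfies $z=\kappa-\varepsilon\psi(z)$, and so $\Im(z)/\varepsilon\to y-\Im\psi(x)$ uniformly.
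\end{proof}

The second lemma combines several pencils by placing them at different frequencies. Frequency separation is a familiar device, which has recently been used in hardness proofs for static output feedback \cite{Barkai,Liu}.

\begin{lemma}\label{lem.combine}
Let $A_l+\kappa B_l$ be finitely many pencils, of degrees $\nu_l$, let $\omega_l$ be distinct real numbers, and let $e\geq0$ be an integer. Let $\mathcal{K}_+$ and $\mathcal{K}_-$ be compact sets of complex polynomials of degree at most $e$. Assume that all the polynomials $A_l+K(i\omega_l)B_l$ are stable when $K\in\mathcal{K}_+$, and that at least one is strictly unstable when $K\in\mathcal{K}_-$.

Then there are a monic $a$ of degree $e+\sum\nu_l$ and a polynomial $b$ of degree less than $\sum\nu_l$, such that $a+bK$ is stable for $K\in\mathcal{K}_+$ and strictly unstable for $K\in\mathcal{K}_-$. If the triples $(\omega_l,A_l,B_l)$ come in conjugate pairs $(\omega,A,B)$, $(-\omega,\bar A,\bar B)$, then $a$ and $b$ are real.
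\end{lemma}

\begin{proof}
For $\eta>0$, put $\zeta_l=(s-i\omega_l)/\eta$ and
$$a(s)=(1+s)^e\prod_l\eta^{\nu_l}A_l(\zeta_l),\qquad b(s)=a(s)\sum_l\left(\frac{1+i\omega_l}{1+s}\right)^{e}\frac{B_l(\zeta_l)}{A_l(\zeta_l)}.$$
The statements on degrees and on real coefficients are immediate. As $\eta\to0$, the monic polynomial $a+bK$ tends to $(1+s)^e\prod_l(s-i\omega_l)^{\nu_l}$. Moreover, $\eta^{-\nu_l}(a+bK)(i\omega_l+\eta\zeta)$ tends to a nonzero constant multiple of $A_l(\zeta)+K(i\omega_l)B_l(\zeta)$, uniformly for bounded $\zeta$ and $K$. By Rouch\'e's theorem, $e$ roots of $a+bK$ tend to $-1$. The others have the form $i\omega_l+\eta(\zeta+o(1))$, where $\zeta$ runs through the roots of $A_l+K(i\omega_l)B_l$. By compactness, any sufficiently small $\eta$ has the required properties.
\end{proof}

For the complex gain, we need many separate gaps between two families of curves of bounded degree. A real polynomial of degree four will be called a \emph{lower} or an \emph{upper quartic} if its leading coefficient is negative or positive, respectively.

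\begin{definition}
Let $\mathcal{G}$ and $\mathcal{H}$ be finite families of lower and upper quartics, respectively. A point $(x,y)$ is \emph{free} if $g(x)<y<h(x)$ for all $g\in\mathcal{G}$ and all $h\in\mathcal{H}$. An abscissa $x$ is \emph{blocked} if $g(x)>h(x)$ for some $g\in\mathcal{G}$ and $h\in\mathcal{H}$. A \emph{gap} is a compact interval with blocked endpoints, together with a free point over it, called its \emph{witness}.
\end{definition}

The next lemma is the main step towards Theorem \ref{thm.complex}. Its double induction follows the construction of superlinear Davenport--Schinzel sequences by Hart and Sharir \cite{Hart} and their realization by segments due to Wiernik and Sharir \cite{Wiernik}, in Shor's version \cite[Section 7.2]{Matousek}. An unpublished construction by Shor of quartics with a superlinear envelope is reported in \cite{Agarwal}. A complicated envelope is not sufficient for our purpose, because a second family, of no larger size, has to cut it into separate gaps.

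We define the integers
$$F_0(r)=1,\qquad F_d(0)=2^d,\qquad F_d(r)=F_d(r-1)\,F_{d-1}\big(F_d(r-1)\big)\quad(d,r\geq1).$$

\begin{lemma}\label{lem.gaps}
Let $d,r\geq0$ be integers, $c_1<\dots<c_{r+1}$ real numbers and $\tau>0$. There exist families $\mathcal{G}$ and $\mathcal{H}$, a family $\mathcal{W}$ of gaps whose intervals have disjoint interiors, and $F_d(r)$ distinct \emph{sites} $\xi\in\mathbb{R}$ outside these intervals, each with an affine function $\ell_\xi$, such that:
\begin{itemize}
\item[i.] $\mathcal{G}$ consists of $r$ quartics $g_{\xi,1},\dots,g_{\xi,r}$ for each site $\xi$, with
$$g_{\xi,j}(x)=\ell_\xi(x)-c_{\xi,j}(x-\xi)^2+O\big((x-\xi)^3\big),\qquad |c_{\xi,j}-c_j|<\tau.$$
\item[ii.] The \emph{apex} $(\xi,\ell_\xi(\xi))$ lies strictly below all upper quartics and strictly above the lower quartics of the other sites.
\item[iii.] The parabola $\pi_\xi(x)=\ell_\xi(x)-c_{r+1}(x-\xi)^2$ passes strictly below all witnesses and all apexes other than its own.
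\item[iv.] $|\mathcal{H}|+|\mathcal{W}|=d\,|\mathcal{G}|$ and $|\mathcal{H}|\leq(1-2^{-d})|\mathcal{G}|$.
\end{itemize}
\end{lemma}

\begin{proof}
If $d=0$, take the single site $0$, with $\ell_0=0$, $g_{0,j}=-c_jx^2-x^4$ and $\mathcal{H}=\mathcal{W}=\emptyset$. If $r=0$, take no quartics, no gaps and any $2^d$ sites, and let $\ell_\xi$ be the tangent to $(1-c_1)x^2$ at $\xi$. Then $\pi_\xi=(1-c_1)x^2-(x-\xi)^2$, and (iii) holds. For $d,r\geq1$, we use lexicographic induction on $(d,r)$.

\emph{Step 1. The inner and the outer configuration.}
The \emph{inner} configuration $(\mathcal{G}',\mathcal{H}',\mathcal{W}')$ is given by the case $(d,r-1)$, with the data $c_1,\dots,c_r$ and $\tau$. We draw it in coordinates $(X,Y)$. It has $f=F_d(r-1)\geq2^d$ sites $\xi_1,\dots,\xi_f$, with affine functions $\ell_j$ and parabolas
$$\pi_j(X)=\ell_j(X)-c_r(X-\xi_j)^2=-c_rX^2+\sigma_jX+e_j.$$
By (iii), the difference of two of these parabolas changes sign, so the $\sigma_j$ are distinct. Adding one linear function to the whole picture and relabelling, we may assume that $0<\sigma_1<\dots<\sigma_f$.

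The parabola $q_j(U)=\sigma_jU-\sigma_j^2U^2$ attains its maximum $\frac14$ only at $U_j=1/(2\sigma_j)$. Choose $U_j'\in(U_{j+1},U_j)$ for $j<f$. We can then find $0<v<\rho<\frac14$ and $\lambda>0$ such that, with $\chi(U)=\rho+\lambda U^4$,
\begin{equation}\label{eq.model}
q_l(U_j')<v<\chi(U_j')\quad(l\leq f,\ j<f),\qquad q_j(U_j)>\chi(U_j)\quad(j\leq f).
\end{equation}
Let $\tau^*>0$ be such that \eqref{eq.model} persists when each coefficient $\sigma_j^2$ is changed by less than $\tau^*$. The \emph{outer} configuration $(\mathcal{G}^*,\mathcal{H}^*,\mathcal{W}^*)$ is given by the case $(d-1,f)$, with the data $\sigma_1^2,\dots,\sigma_f^2,\sigma_f^2+1$ and $\tau^*$. It has $f^*=F_{d-1}(f)$ sites $w$. We denote their affine functions by $\ell^*_w$, and their coefficients in (i) by $\beta_{w,j}$, so that $|\beta_{w,j}-\sigma_j^2|<\tau^*$.

\emph{Step 2. Construction.}
Let $\theta,\delta>0$ be small. We transform the outer configuration by $(x,y)\mapsto(x,\theta y-c_rx^2)$, which preserves the vertical order and the two types of quartics. At an outer site $w$, its $f$ quartics now have the common tangent
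\begin{equation}\label{eq.L}
L_w(x)=\theta\ell_w^*(x)-c_rx^2+c_r(x-w)^2.
\end{equation}
Near $w$ we use the coordinates $(X,Y)$ and $(U,V)$ given by
$$x=w+\delta X,\qquad y=L_w(x)+\delta^2Y,\qquad U=\theta X,\qquad V=\theta(Y+c_rX^2).$$
The $j$-th quartic of $w$ becomes $Y=-(c_r+\theta\beta_{w,j})X^2+O(\delta)$, where the error refers to its coefficients. At every $w$, we perform three operations.
\begin{itemize}
\item We insert a copy of the inner configuration in the coordinates $(X,Y)$.
\item We add to the $j$-th quartic of $w$ the affine function which makes it tangent to $\ell_j$ at $X=\xi_j$. This \emph{corrected} quartic becomes the $r$-th quartic of the inserted site $\xi_j$.
\item We add the upper quartic $V=\chi(U)$, and the $f-1$ intervals $U_{j+1}\leq U\leq U_j$ with the witnesses $(U,V)=(U_j',v)$.
\end{itemize}
The sites of the new configuration are the $ff^*=F_d(r)$ inserted sites. Its gaps are the outer, the inserted and the added ones. As $\delta\to0$, the $j$-th corrected quartic tends to
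\begin{equation}\label{eq.limit}
Y=\pi_j(X)-\theta\beta_{w,j}(X-\xi_j)^2,
\end{equation}
while in the coordinates $(x,y)$ the correction tends to zero. The new parabolas required in (iii) are
\begin{equation}\label{eq.newpar}
Y=\pi_j(X)-(c_{r+1}-c_r)(X-\xi_j)^2.
\end{equation}

\emph{Step 3. Choice of $\theta$.}
We first compare the points and curves attached to the same $w$, replacing the corrected quartics by their limits \eqref{eq.limit}. In the coordinates $(X,Y)$, nothing then depends on $\delta$. Let $\theta\to0$.

At fixed $X$, the curve \eqref{eq.limit} tends to $\pi_j$, the parabola \eqref{eq.newpar} does not exceed $\pi_j$, and the added upper quartic tends to $+\infty$, since $\rho>0$. By property (iii) of the inner configuration, its witnesses and apexes lie on the required sides of all these curves.

At fixed $U>0$, the curve \eqref{eq.limit} reads
$$V=\sigma_jU+\theta e_j-\beta_{w,j}(U-\theta\xi_j)^2\longrightarrow\sigma_jU-\beta_{w,j}U^2.$$
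We also have $V\to-\infty$ on the inner lower quartics and on \eqref{eq.newpar}, and $V\to+\infty$ on the inner upper quartics. By \eqref{eq.model}, the added intervals have blocked endpoints, and their witnesses lie on the required sides of all these curves. The added intervals lie in $X\geq U_f/\theta$, to the right of the inner sites and gaps.

We fix $\theta$ so small that these finitely many strict inequalities hold, that $\theta|\beta_{w,j}|<\tau$, and that
\begin{equation}\label{eq.far}
\theta\big(\ell^*_w(x)-y\big)<(c_{r+1}-c_r)(x-w)^2
\end{equation}
for every $w$ and every untransformed outer witness or apex $(x,y)$ other than the apex of $w$. This is possible because $x\neq w$ at these points.

\emph{Step 4. Choice of $\delta$.}
For small $\delta$, the inequalities of Step 3 hold for the corrected quartics themselves. Property (i) holds too, as the change from $(X,Y)$ to $(x,y)$ preserves second derivatives. The remaining comparisons are made in the coordinates $(x,y)$, as $\delta\to0$.

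Since the corrections tend to zero, the outer gaps keep their blocked endpoints, and their witnesses stay on the required sides of the outer quartics. The witnesses and apexes attached to $w$ tend to the transformed outer apex of $w$. By property (ii) of the outer configuration, they lie below the outer upper quartics and above the corrected quartics of the other outer sites. The intervals and sites attached to $w$ shrink to $w$, so they avoid the outer intervals and those attached to other outer sites.

It remains to compare the inserted and added curves at $w$ with the points not attached to $w$. These points converge to transformed outer witnesses or apexes with $x\neq w$. There, each inserted or added quartic equals $\gamma\,\delta^{-2}(x-w)^4+O(\delta^{-1})$, with $\gamma<0$ for a lower quartic and $\gamma>0$ for an upper one, so it passes on the required side. The parabolas \eqref{eq.newpar} tend to $L_w(x)-c_{r+1}(x-w)^2$, which passes strictly below the limit points by \eqref{eq.L} and \eqref{eq.far}. Thus, for small $\delta$, all witnesses are free, and (ii) and (iii) hold.

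\emph{Step 5. Counting.}
We have $|\mathcal{G}^*|=ff^*$ and $|\mathcal{G}|=f^*|\mathcal{G}'|+|\mathcal{G}^*|$. One upper quartic and $f-1$ gaps were added at each outer site. Therefore,
\begin{align*}
|\mathcal{H}|+|\mathcal{W}|&=d\,f^*|\mathcal{G}'|+(d-1)|\mathcal{G}^*|+ff^*=d\,|\mathcal{G}|,\\
|\mathcal{H}|&\leq(1-2^{-d})f^*|\mathcal{G}'|+\big(1-2^{1-d}+f^{-1}\big)|\mathcal{G}^*|\leq(1-2^{-d})|\mathcal{G}|,
\end{align*}
which is (iv).
\end{proof}

The two remaining theorems can now be proved.

\begin{proof}[Proof of Theorem \ref{thm.real}]$ $

\emph{Proof of statements (i) and (ii).}
The lower bounds follow from Lemma \ref{lem.lower}. The upper bound in (i) follows from Proposition \ref{prop.classical}, and the one in (ii) is proved in Appendix A.1.

\emph{Proof of statement (iii).}
Only the lower bound needs a proof. Put $q=\lfloor(n-5m+1)/(2m)\rfloor$ and $\psi(z)=\big(\frac{z+i}{z-i}\big)^{q+1}$. Since $\Im\psi(\cot\varphi)=\sin(2(q+1)\varphi)$ for $0<\varphi<\pi$, there are points $x_0<x_1<\dots<x_{2q}$ with $\Im\psi(x_j)=(-1)^j$. Lemma \ref{lem.block}, with $y=0$, gives a pencil $A+\kappa B$ of degree $q+2$ which is stable at $\kappa=x_j$ for odd $j$ and strictly unstable for even $j$.

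For $T>1$, we rescale the gains by $k_j=T^{-j^2}t_j$, and put $\omega_l=T^{2l}$ and $\gamma_l=T^{l^2}(i\omega_l)^{1-l}$ for $l=1,\dots,m$. Then
$$\gamma_lK_k(i\omega_l)=\sum_{j=1}^m i^{j-l}\,T^{-(j-l)^2}t_j\longrightarrow t_l\qquad\text{as }T\to\infty,$$
uniformly for bounded $t$. The points $x_0,x_2,\dots,x_{2q}$ divide the cube $[x_0,x_{2q}]^m$ into $q^m$ boxes, each containing one point with all coordinates among $x_1,x_3,\dots,x_{2q-1}$. For large $T$, all the polynomials $A+K_k(i\omega_l)\gamma_lB$ are stable at these points. At every boundary point of a box, at least one of them is strictly unstable.

We apply Lemma \ref{lem.combine} with $e=m-1$ to the triples $(\omega_l,A,\gamma_lB)$ and their conjugates. As $K_k$ is real, conjugate triples give conjugate polynomials. We obtain a family \eqref{fam.pol} of degree $2m(q+2)+m-1\leq n$ with a stability region inside each box. Multiplying it by a power of $1+s$ raises the degree to $n$. The conditions used are open, so a small change of $b$ also ensures $b(0)\neq0$.
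\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.complex}]
Let $\alpha(n)\geq12$, $d=\lfloor\alpha(n)/2\rfloor-1\geq5$ and $F=F_d(1)$. By Appendix A.2 and the inequality $2d+1<\alpha(n)$,
$$20F\leq A_{2d+1}(2d+1)<n.$$
Lemma \ref{lem.gaps}, with $r=1$, provides at most $2F$ quartics with at least $(d-1)F$ gaps. We take $q=\lfloor n/(20F)\rfloor\geq n/(40F)$ horizontal translates of this configuration, far from each other and far to the right of the origin. Lower quartics tend to $-\infty$ and upper quartics to $+\infty$ as $|x|\to\infty$. Hence each witness $(x,y)$, as well as its mirror image $(-x,y)$, is free with respect to all the translates. Let $\mathcal{G}$ and $\mathcal{H}$ now denote the combined families.

To each gap with interval $I$ we associate the rectangle $I\times[-M,M]$. For large $M$, the rectangle contains the witness in its interior, and each of its boundary points satisfies $y<g(x)$ for some $g\in\mathcal{G}$ or $y>h(x)$ for some $h\in\mathcal{H}$. On the vertical sides, this holds because the endpoints of $I$ are blocked. By compactness, these inequalities, and those at the witnesses and their mirror images, hold with a common margin $2\mu>0$.

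We identify $(x,y)$ with the complex gain $k=-\varepsilon y+ix$, so that $\bar k$ corresponds to $(-x,y)$. For $g\in\mathcal{G}$ and $\gamma>0$, put
$$\psi_g(z)=\frac{i\,g(z)}{(1+i\gamma z)^4}.$$
Its only possible pole is $i/\gamma$, and $\Im\psi_g\to g$ uniformly on bounded real intervals as $\gamma\to0$. We take $\gamma$ and then $\varepsilon$ small, and apply Lemma \ref{lem.block} with $\kappa=-ik=x+i\varepsilon y$. This gives a pencil in $k$, of degree five, which on the rectangles and their mirror images is stable where $y\geq g(x)+2\mu$ and strictly unstable where $y\leq g(x)-2\mu$. For $h\in\mathcal{H}$, we use the quartic $-h(-x)$ and $\kappa=ik$ instead. The resulting pencil is stable where $y\leq h(x)-2\mu$ and strictly unstable where $y\geq h(x)+2\mu$. One value of $\varepsilon$ serves for all the quartics.

All these pencils are stable at the witnesses. So are their conjugates, because the mirror images are free. At each boundary point of a rectangle, some pencil is strictly unstable. We assign distinct positive frequencies to the pencils and the opposite frequencies to their conjugates, and apply Lemma \ref{lem.combine} with $e=0$ and $K\equiv k$. This yields a family \eqref{fam.complex} with real $a$ and $b$, of degree at most $20Fq\leq n$, which is raised to $n$ as before.

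Each rectangle contains a stability region. As $a$ and $b$ are real, so does its mirror image. All these rectangles have disjoint interiors, and therefore
$$N_{\mathbb{C}}(n)\geq2q(d-1)F\geq\frac{n(d-1)}{20}\geq\frac{n(\alpha(n)-5)}{40}\geq\frac{n\,\alpha(n)}{70}.$$
\end{proof}

\section{Conclusions}

For any fixed number $m$ of real gains, the maximal number of stability regions has been shown to have order $n^m$, and this order is reached by PI and PID controllers for $m=2$ and $m=3$. When the controller is an even polynomial, the maximum is exactly $\binom{\lceil n/2\rceil}{m}$, which extends the known bound for one gain. For a complex gain, the maximum grows faster than any linear function.

Two questions are not settled here. For two general real gains, our bounds differ by a factor tending to two, and we do not know whether $N(n,2)\sim n^2/8$. For a complex gain, the true order lies between $n\alpha(n)$ and $n^2$. Our construction in this case requires extremely large degrees, so it says nothing about plants of moderate order.

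\section*{Appendix}

\subsection*{A.1. Proof of the inequality $N(n,2)\leq n^2/4+n$.}

Let a family \eqref{family} with $m=2$ have $N\geq1$ stability regions. If $b_1$ and $b_2$ are linearly dependent, then $\Delta$ depends on a single linear function of $k$, and $N\leq n+1$. We thus assume that they are independent.

Choose a gain in each region, and $\eta>0$ such that all the roots at these gains satisfy $\Re(s)<-\eta$. We replace $p_k(s)$ by $p_k(s-\eta)$. The new regions $C_1,\dots,C_N$ which contain the chosen gains have disjoint closures, since these closures lie in different old regions. Let $Z$ be the curve defined by the square-free part of the new polynomial $\Delta$. It has degree at most $n$, and hence at most $n(n-1)/2$ singular points.

Write $p_k(i\omega)=E_k(u)+i\omega O_k(u)$, where $u=\omega^2$. If the determinant of the linear system $E_k(u)=O_k(u)=0$ is not identically zero, Cramer's rule gives a solution $k(u)$ whose numerators and common denominator have degree at most $n-1$.

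Let $\lambda(k)$ be a combination of the coefficients of $p_k$ with positive weights. Its sublevel sets in each $\overline{C_j}$ are compact, since the coefficients are nonnegative there and $k\mapsto p_k$ is injective. The linear parts of such functions fill an open set. We may therefore choose $\lambda$ nonconstant on the plane, on every line contained in $Z$, and along $k(u)$ whenever the latter is defined and nonconstant.

Let $N_\infty$ of the regions $C_j$ be unbounded. For large $L$, the line $\lambda=L$ meets each of them in a nonempty bounded set, with at least two boundary points on $Z$. Hence $N_\infty\leq n/2$.

Take a minimum point of $\lambda$ on each $\overline{C_j}$, and a maximum point on each bounded $\overline{C_j}$. These are $2N-N_\infty$ distinct points of $Z$, and at each of them $p_k$ has a root $i\omega$ with $\omega\geq0$. Consider such a point $k$ which is nonsingular on $Z$. Near $k$, the curve $Z$ is a smooth arc contained in $\partial C_j$, along which $\lambda$ has a local extremum. Thus $k$ lies on no line contained in $Z$. It follows that $\omega>0$ and that the determinant above is nonzero at $u=\omega^2$. Consequently, $k=k(u)$ and $(\lambda\circ k)'(u)=0$.

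If $k(u)$ is constant, there is at most one such point. Otherwise, $\lambda\circ k$ is a nonconstant rational function of degree at most $n-1$, which has at most $2n-4$ critical points. In both cases,
$$2N\leq\frac{n(n-1)}{2}+2n+\frac n2=\frac{n^2}{2}+2n.$$

\subsection*{A.2. Proof of the inequality $20F_d(1)\leq A_{2d+1}(2d+1)$ for $d\geq5$.}

The functions $A_j$ are increasing, and $A_j(t)\geq2^t\geq2t$ for $j\geq2$ and integers $t\geq1$. Put $\Phi_d(t)=tF_d(t)\geq t$, so that $F_d(t)=\Phi_{d-1}^{(t)}(2^d)$. We first show that
$$\Phi_d(t)\leq A_{2d+2}(t)\qquad\text{for }t\geq2^{d+1}.$$
This is clear for $d=0$. For $d\geq1$, the induction hypothesis gives, for every $t\geq0$,
\begin{equation}\label{eq.F}
F_d(t)\leq A_{2d}^{(t)}(2^d)\leq A_{2d}^{(t+d)}(1)=A_{2d+1}(t+d).
\end{equation}
Let $t\geq2^{d+1}$ and denote the right-hand side by $x$. Then $x\geq t\geq4$, and so
$$\Phi_d(t)\leq x^2\leq2^x\leq A_{2d+1}(t+d+1).$$
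Since $t+d+1\leq2^{t-1}\leq A_{2d+2}(t-1)$, the last term is at most $A_{2d+2}(t)$, which completes the induction.

Each unit increase of its argument at least doubles $A_{2d+1}$. Hence \eqref{eq.F}, with $t=1$, yields $20F_d(1)\leq A_{2d+1}(d+6)\leq A_{2d+1}(2d+1)$ for $d\geq5$.

\end{document}
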